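\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Dom}{\mathcal{D}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PX}{P_X^{\otimes n}}
\newcommand{\PY}{P_Y^{\otimes n}}
\allowdisplaybreaks

\begin{document}
\title{Concentration and Isoperimetry in Product Polish Spaces: Arbitrary Costs and Optimal Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the concentration and isoperimetric exponents of product probability measures on Polish spaces for every nonnegative lower semicontinuous cost. Yu's entropy--transport formula for the concentration exponent holds with no further assumption. His formula $\psi$ for the isoperimetric exponent does not: the exponent can fail to converge, even for a sub-Gaussian measure on the line with quadratic cost. However, if one coordinate may be moved free of charge, then $\psi$ is the exact exponent for every cost. It is then also a bound in every dimension, up to a logarithmic correction with universal constants. From this bound we derive a single-letter characterization of the original isoperimetric exponent, again for every cost. For bounded costs, both exponents converge at rate $O(\log n/n)$. This rate is optimal, and it improves the Ahlswede--Zhang theorem even for finite alphabets. The proofs replace the inherently typical subset lemma by a stopping-time argument.
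\end{abstract}

\section{Introduction}

How small can the enlargement of a set of given probability be in a product space? Exact answers, such as Harper's theorem for the Hamming cube \cite{Harper}, are rare, but much is known at the exponential scale. Marton \cite{Marton} bounded the complement of the enlargement by coupling and relative entropy. For sets of probability $1/2$, the exact exponent of this complement was found by Alon, Boppana, and Spencer \cite{ABS} on finite spaces, and by Gozlan and L\'eonard \cite{GL} more generally. Ahlswede and Zhang \cite{AZ} treated the regime in which the enlargement is itself exponentially small. They determined its exponent for finite alphabets, using the inherently typical subset lemma of Ahlswede, Yang, and Zhang \cite{AYZ}. Yu \cite{Yu} studied both regimes on Polish spaces, and we adopt his formulation.

Let $P_X,P_Y$ be Borel probability measures on Polish spaces $\X,\Y$, and let $c:\X\times\Y\to[0,\infty)$ be lower semicontinuous. \emph{Nothing else is assumed unless stated.} Put $c_n(x^n,y^n):=\sum_{i=1}^n c(x_i,y_i)$. The $t$-enlargement of $A\subseteq\X^n$ is
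\[
A^t:=\{y^n\in\Y^n: c_n(x^n,y^n)\le t\text{ for some }x^n\in A\}.
\]
For Borel $A$ this set is analytic, hence universally measurable. Define
\[
\Gamma^{(n)}(a,t):=\inf\{\PY(A^t):A\text{ closed},\ \PX(A)\ge a\}.
\]
The isoperimetric and concentration exponents are, respectively,
\[
E_0^{(n)}(\alpha,\tau):=-\frac1n\log\Gamma^{(n)}(e^{-n\alpha},n\tau),\qquad
E_1^{(n)}(\alpha,\tau):=-\frac1n\log\bigl(1-\Gamma^{(n)}(e^{-n\alpha},n\tau)\bigr).
\]

Yu expressed their limits through two single-letter functions $\breve\phi$ and $\psi$, recalled in \eqref{eq:phi} and \eqref{eq:psi}. He proved $E_1^{(n)}\to\breve\phi$ and $\liminf E_0^{(n)}\ge\psi$ when the optimal transport functional has a uniform continuity property, and also when $c$ is a power of the metric \cite[Theorems 1, 2, and 5]{Yu}. His upper bound on $\limsup E_0^{(n)}$ requires $c$ to be uniformly continuous in $x$. It also requires either a bounded cost, or a compactly supported $P_X$ together with a moment condition on $P_Y$. The two bounds match where $\psi$ is continuous. Two questions were left open \cite[Remarks 4 and 5]{Yu}: what happens for unbounded costs and noncompact supports, and is $\psi$ a bound on $E_0^{(n)}$ in every dimension? We answer both.

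Later work of Yu \cite{Yu25,Yu26} determines the asymptotics of the perimeter problem on products of weighted manifolds satisfying $\mathrm{CD}(0,\infty)$, and \cite{Yu26} gives a perimeter bound in every dimension. That setting corresponds to $P_X=P_Y$ and $c=d^2$. The present paper concerns enlargements for general costs and uses no curvature condition.

\subsection{Our Contributions}
\begin{enumerate}
\item We remove the continuity assumption from the theorem on the concentration exponent (Theorem \ref{thm:conc}). This is the easier part of the paper.
\item We prove a dimension-free isoperimetric inequality for every cost (Theorem \ref{thm:free}). It says that $\psi$ is a valid bound once one coordinate is exempt from the cost and a logarithmic correction is made. Neither modification can be omitted, and the correction has the optimal order.
\item For every bounded cost, continuous or not, we show that both exponents converge at the optimal rate $O(\log n/n)$ (Theorems \ref{thm:conc} and \ref{thm:iso}). In comparison, the inherently typical subset lemma, as stated in \cite{Yu}, incurs an error of order at least $n^{-1/(5|\X|+4)}$ for finite $\X$. We also show that $\psi$ is always continuous in the interior of its domain.
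\item We disprove the statement $E_0^{(n)}\to\psi$ for general costs (Theorem \ref{thm:counter}), and replace it with a characterization that needs no assumption (Theorem \ref{thm:general}). This gives a necessary and sufficient condition for $E_0^{(n)}\to\psi$, which we verify for three classes of unbounded costs (Corollary \ref{cor:crit}).
\end{enumerate}
We do not determine the coefficient of $\log n/n$ in general. On the boundary of the domain of $\psi$, where $\psi$ may jump to infinity, we compare $E_0^{(n)}$ with $\psi$ only from below.

\subsection{Organization}
Section \ref{sec:main} states the results. Sections \ref{sec:conc}--\ref{sec:crit} prove them in the same order. The central argument is in Section \ref{sec:free}.

\subsection{Notations}
Logarithms are natural, $[n]:=\{1,\dots,n\}$, $a\wedge b:=\min\{a,b\}$, $\inf\emptyset:=\infty$, and $\mu(f):=\int f\,\mathrm d\mu$.

\subsubsection{Information Theory}
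The relative entropy $D(\cdot\|P)$ is convex and has weakly compact sublevel sets \cite{DZ}. We use its chain rule and the standard inequalities
\begin{align}
\nu(g)&\le D(\nu\|P)+\log P(e^g),\label{eq:DV}\\
-\nu(B)\log P(B)&\le D(\nu\|P)+\log2,\label{eq:DP}
\end{align}
where $g$ is bounded below. The letter $Q$ denotes the joint law of $(X,W)$, with $X\in\X$ and $W$ in some finite alphabet $\W$. We write
\[
q_w:=Q_W(w)>0,\qquad \mu_w:=Q_{X|W=w},\qquad D(Q):=\sum_wq_wD(\mu_w\|P_X).
\]

\subsubsection{Optimal Transport}
Let $\C(\mu,\nu)$ be the minimum of $\E\,c(X,Y)$ over couplings of $\mu$ and $\nu$. Call $(f,g)$ \emph{admissible} if $f$ and $g$ are nonnegative, bounded, and continuous, and $f(x)-g(y)\le c(x,y)$ everywhere. Kantorovich duality \cite[Theorem 1.3]{Villani} states that
\begin{equation}\label{eq:K}
\C(\mu,\nu)=\sup_{(f,g)\text{ admissible}}\mu(f)-\nu(g).
\end{equation}
If $c\le M$, then pairs with values in $[0,M]$ suffice. Indeed, after subtracting $\inf g$ from both functions we have $g\ge0$ and $f\le M$, and we may pass to $(\max\{f,0\},g\wedge M)$.

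\section{Main Results}\label{sec:main}

\subsection{Asymptotic Concentration Exponent}
Define the convex function
\begin{equation}\label{eq:phi}
\breve\phi(\alpha,\tau):=\inf\Bigl\{\sum_wq_wD(\nu_w\|P_Y):D(Q)\le\alpha,\ \sum_wq_w\C(\mu_w,\nu_w)>\tau\Bigr\},
\end{equation}
where the infimum is over $Q$ and probability measures $\nu_w$ on $\Y$. Yu \cite[Theorem 1, Statement 1]{Yu} proved, in our generality, that
\begin{equation}\label{eq:Yu}
E_1^{(n)}(\alpha,\tau)\ge\breve\phi(\alpha,\tau)\qquad\text{for all }n\ge1\text{ and }\alpha,\tau\ge0.
\end{equation}

\begin{thm}[Asymptotics of $E_1^{(n)}$]\label{thm:conc}
The following hold.
\begin{enumerate}
\item For all $\alpha>0$ and $\tau\ge0$, $\lim_{n\to\infty}E_1^{(n)}(\alpha,\tau)=\breve\phi(\alpha,\tau)$.
\item If $c$ is bounded, $\alpha,\tau>0$, and $\breve\phi$ is finite near $(\alpha,\tau)$, then $E_1^{(n)}(\alpha,\tau)=\breve\phi(\alpha,\tau)+O(\log n/n)$.
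\item If $\alpha_n\to0$ and $1-e^{-n\alpha_n}\ge e^{-o(n)}$, then for all $\tau\ge0$, every limit point of $E_1^{(n)}(\alpha_n,\tau)$ lies between $\lim_{\alpha\downarrow0}\breve\phi(\alpha,\tau)$ and $\breve\phi(0,\tau)$.
\end{enumerate}
\end{thm}

Statements 1 and 3 remove Assumption 1 from \cite[Theorem 1]{Yu}.

\subsection{Dimension-Free Isoperimetric Bound}
Following \cite{AZ,Yu}, define
\begin{equation}\label{eq:psi}
\theta_Q(\tau):=\inf\Bigl\{\sum_wq_wD(\nu_w\|P_Y):\sum_wq_w\C(\mu_w,\nu_w)\le\tau\Bigr\},\qquad
\psi(\alpha,\tau):=\sup_{Q:D(Q)\le\alpha}\theta_Q(\tau).
\end{equation}
By \cite[Theorem 4]{Yu}, the supremum is unchanged if we require $|\W|\le2$. We introduce the \emph{trimmed enlargement}
\[
A^{[t]}:=\Bigl\{y^n\in\Y^n:\sum_{i\ne j}c(x_i,y_i)\le t\text{ for some }x^n\in A\text{ and }j\in[n]\Bigr\}.
\]
Always $A^t\subseteq A^{[t]}$. If $c\le M$, then also $A^{[t]}\subseteq A^{t+M}$.

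\begin{thm}[Dimension-Free Bound]\label{thm:free}
Let $n\ge1$ and $L\ge9$ be integers, and let $\alpha\ge0$ and $\tau>0$. Suppose that
\[
\beta:=\psi\Bigl(\alpha+\frac{4\log L}{n},\tau\Bigr)
\]
satisfies $n\beta\le L$. Then every Borel set $A\subseteq\X^n$ with $\PX(A)\ge e^{-n\alpha}$ satisfies
\begin{equation}\label{eq:free}
\PY\bigl(A^{[(1+1/L)n\tau]}\bigr)\ge L^{-4}e^{-n\beta}.
\end{equation}
In particular, if $c\le M$, then the same lower bound holds for $\PY(A^{(1+1/L)n\tau+M})$.
\end{thm}

The parameter $L$ only has to dominate the unnormalized exponent $n\beta$. The correction is therefore logarithmic in the main term, and it has no other dependence on the dimension, the spaces, or the cost.

\subsection{Asymptotic Isoperimetric Exponent}
Let $\tau_*(\alpha):=\inf\{\tau\ge0:\psi(\alpha,\tau)<\infty\}$ and
\[
\Dom:=\{(\alpha,\tau):\alpha>0,\ \tau>\tau_*(\alpha)\}.
\]
Lemma \ref{lem:reg} below shows that $\Dom$ is open and that $\psi$ is continuous on it. If $\X=\Y$, $P_X=P_Y$, and $c(x,x)=0$ for all $x$, then $\psi(\alpha,\tau)\le\alpha$ and $\Dom=(0,\infty)^2$.

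\subsubsection{Trimmed Enlargements and Bounded Costs}
Define $\tilde E_0^{(n)}$ in the same way as $E_0^{(n)}$, with $A^{[t]}$ in place of $A^t$.

\begin{thm}[Convergence to $\psi$]\label{thm:iso}
The following hold.
\begin{enumerate}
\item For all $\alpha>0$ and $\tau\ge0$,
$\liminf_nE_0^{(n)}(\alpha,\tau)\ge\liminf_n\tilde E_0^{(n)}(\alpha,\tau)\ge\psi(\alpha,\tau)$.
In particular, both exponents tend to infinity if $\tau<\tau_*(\alpha)$.
\item For all $(\alpha,\tau)\in\Dom$, $\lim_{n\to\infty}\tilde E_0^{(n)}(\alpha,\tau)=\psi(\alpha,\tau)$.
\item If $c$ is bounded, then $E_0^{(n)}(\alpha,\tau)=\psi(\alpha,\tau)+O(\log n/n)$ for all $(\alpha,\tau)\in\Dom$.
\end{enumerate}
\end{thm}

\begin{example}[Optimality of the Logarithm]
Consider the uniform measure on $\{0,1\}$ with Hamming cost. Let $V(r)$ be the measure of a ball of radius $r$ in $\{0,1\}^n$, and let $h(u):=\log2+u\log u+(1-u)\log(1-u)$. Harper's theorem \cite{Harper} says that if $V(r)\le a\le V(r+1)$, then
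\[
V(r+\lfloor t\rfloor)\le\Gamma^{(n)}(a,t)\le V(r+1+\lfloor t\rfloor).
\]
By Stirling's formula, $-\log\min\{V(r),1-V(r)\}=nh(r/n)+\frac12\log n+O(1)$ when $r/n$ stays away from $0$, $\frac12$, and $1$. For $\alpha=h(u)$ with $0<u<\frac12$, the relevant radius is thus $r=nu-\frac{\log n}{2h'(u)}+O(1)$. For $\tau>0$ we obtain
\[
E_j^{(n)}(\alpha,\tau)=h(u+\tau)+\frac12\Bigl(1-\frac{h'(u+\tau)}{h'(u)}\Bigr)\frac{\log n}{n}+O\Bigl(\frac1n\Bigr),
\]
where $j=0$ if $u+\tau<\frac12$, and $j=1$ if $\frac12<u+\tau<1$. The coefficient of $\log n/n$ is positive. Hence the rates in Theorems \ref{thm:conc} and \ref{thm:iso} are optimal. Moreover, for $j=0$ we have $E_0^{(n)}>\psi$ for all large $n$, so $\psi$ itself is not a dimension-free bound. Taking $L$ of order $n$ shows that the two corrections $4\log L$ in Theorem \ref{thm:free} cannot both be reduced to $o(\log L)$.
\end{example}

\subsubsection{General Cost}
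For unbounded costs, the exempt coordinate can change the exponent.

\begin{thm}[Failure of Convergence]\label{thm:counter}
Let $\X=\Y=\mathbb R$ and $c(x,y)=|x-y|^p$ with $p\ge1$. There is a probability measure $P_X=P_Y=P$ with $P(e^{|x|^p/2})<\infty$ such that, for all $0<\tau<\alpha$,
\[
\liminf_{n\to\infty}E_0^{(n)}(\alpha,\tau)=\psi(\alpha,\tau)<\alpha=\limsup_{n\to\infty}E_0^{(n)}(\alpha,\tau).
\]
\end{thm}

The reason is that a single coordinate can carry entropy and cost of order $n$. The function $\psi$ allows a fraction of such a coordinate's mass to be moved at a fraction of the price, whereas an enlargement does not.

A general formula must therefore treat these coordinates separately, and it must retain $n$ as a scale parameter. For $k\ge0$ define
\begin{equation}\label{eq:psink}
\psi_{n,k}(\alpha,\tau):=\sup_{Q,B_1,\dots,B_k}\ \inf_{\substack{\tau_0,\dots,\tau_k\ge0\\ \tau_0+\dots+\tau_k\le\tau}}
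\Bigl\{\theta_Q(\tau_0)-\frac1n\sum_{i=1}^k\log P_Y(B_i^{n\tau_i})\Bigr\},
\end{equation}
where the supremum is over $Q$ and closed sets $B_i\subseteq\X$ such that
\[
D(Q)-\frac1n\sum_{i=1}^k\log P_X(B_i)\le\alpha.
\]
No product space appears in this expression. We have $\psi_{n,0}=\psi$, and $\psi_{n,k}$ is nondecreasing in $k$ because we may add the set $B_{k+1}=\X$.

\begin{thm}[Asymptotics of $E_0^{(n)}$ for Every Cost]\label{thm:general}
Let $\alpha,\tau>\epsilon>0$ and $0<K<\infty$. There is $k_0$ such that, for each $k\ge k_0$ and all sufficiently large $n$,
\begin{equation}\label{eq:general}
\bigl(\psi_{n,k}(\alpha-\epsilon,\tau+\epsilon)\wedge K\bigr)-\epsilon\ \le\ E_0^{(n)}(\alpha,\tau)\wedge K\ \le\ \psi_{n,k}(\alpha+\epsilon,\tau-\epsilon)+\epsilon.
\end{equation}
The first inequality holds for each $k\ge0$ and all sufficiently large $n$.
\end{thm}

The shifts by $\epsilon$ accommodate jumps of $t\mapsto P_Y(B_i^t)$, and the arbitrary level $K$ accommodates unbounded exponents. The sets that prove the first inequality are products of a typical set with finitely many one-dimensional sets. In the sense of \eqref{eq:general}, such products are asymptotically optimal for every cost.

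\begin{cor}[Criterion for Convergence to $\psi$]\label{cor:crit}
We have $E_0^{(n)}\to\psi$ throughout $\Dom$ if and only if, for every $k$, $\psi_{n,k}\to\psi$ throughout $\Dom$. This holds in each of the following cases.
\begin{enumerate}
\item[(a)] $c(x,y)\le u(x)+v(y)$ for finite nonnegative measurable functions $u,v$, and $P_X(e^{\lambda u})<\infty$ for all $\lambda>0$. Here $P_Y$ is arbitrary.
\item[(b)] $\X=\Y$ is a finite-dimensional normed space, $c(x,y)=\|x-y\|^p$ with $p\ge1$, and $P_Y$ is log-concave. Here $P_X$ is arbitrary.
\item[(c)] $\X=\Y$ has metric $d$, $c=d^p$ with $p\ge1$, $P_X=P_Y=P$, and for some $x_0$, $P(e^{\lambda d^p(x_0,\cdot)})=\infty$ for all $\lambda>0$. Here $\psi(\alpha,\tau)=\alpha$.
\end{enumerate}
\end{cor}

Thus, for $P_X=P_Y$ and $c=d^p$, convergence to $\psi$ can fail only if $d^p(x_0,\cdot)$ has some but not all exponential moments. By Theorem \ref{thm:counter}, it can indeed fail then. For $p=2$, this division into three moment regimes already appears in \cite{Yu25}, and we claim no novelty for the instances of (a)--(c) that lie within the setting of that paper.

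\section{Proof of Theorem \ref{thm:conc}}\label{sec:conc}

Our test sets are level sets of sums of potentials, as in \cite{ABS,Yu25}. We first bound their measure from below.

\begin{lem}[Reverse Chernoff Bound]\label{lem:chernoff}
Let $P,\mu_1,\dots,\mu_n$ be probability measures on one space, and let $f_1,\dots,f_n$ be measurable with values in $[0,b]$, where $b>0$. Put $S(x^n):=\sum_if_i(x_i)$ and $m:=\sum_i\mu_i(f_i)$. Then
\[
P^{\otimes n}\{S\ge m-b\}\ge\frac1{4n}\exp\Bigl(-\sum_iD(\mu_i\|P)\Bigr).
\]
\end{lem}
\begin{proof}
We may assume that the entropies are finite and that the left side is less than $1/2$. Let $P_s$ be the product probability measure proportional to $e^{sS}P^{\otimes n}$. The essential supremum of $S$ is at least $m$, so $P_s\{S\ge m-b\}\to1$ as $s\to\infty$. By continuity, this probability equals $1/2$ for some $s>0$.

Let $U,V$ be independent with law $P_s$. Each $Z_i:=(V_1,\dots,V_i,U_{i+1},\dots,U_n)$ also has law $P_s$. With probability $1/4$ we have $S(Z_0)<m-b\le S(Z_n)$. In that case the first $i$ with $S(Z_i)\ge m-b$ has $S(Z_i)\le m$. A union bound gives $P_s\{m-b\le S\le m\}\ge1/(4n)$. On this event, \eqref{eq:DV} yields
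\[
\frac{\mathrm dP^{\otimes n}}{\mathrm dP_s}\ge e^{-sm}\prod_iP(e^{sf_i})\ge\exp\Bigl(-\sum_iD(\mu_i\|P)\Bigr).\qedhere
\]
\end{proof}

Given $Q$ and $n$, choose disjoint sets $I_w\subseteq[n]$ of sizes $\lfloor nq_w\rfloor$. For a family $f=(f_w)$ with values in $[0,b]$, define
\begin{equation}\label{eq:H}
S_f(x^n):=\sum_w\sum_{i\in I_w}f_w(x_i),\qquad H_{f,s}:=\Bigl\{x^n:S_f(x^n)\ge n\sum_wq_w\mu_w(f_w)-s\Bigr\}.
\end{equation}
Apply Lemma \ref{lem:chernoff}, with $f_i=0$ and $\mu_i=P_X$ on the unused coordinates. This gives
\begin{equation}\label{eq:Hmass}
\PX(H_{f,(|\W|+1)b})\ge\frac{1}{4n}e^{-nD(Q)}.
\end{equation}

Now take measures $\nu_w$ and admissible pairs $(f_w,g_w)$ with values in $[0,b]$. Put
\[
\beta:=\sum_wq_wD(\nu_w\|P_Y),\qquad\rho:=\sum_wq_w\bigl(\mu_w(f_w)-\nu_w(g_w)\bigr).
\]
By Lemma \ref{lem:chernoff} for the functions $b-g_w$, the set $B:=\{S_g\le n\sum_wq_w\nu_w(g_w)+b\}$ has $\PY(B)\ge e^{-n\beta}/(4n)$. Since $c_n(x^n,y^n)\ge S_f(x^n)-S_g(y^n)$, the cost between the closed set in \eqref{eq:Hmass} and $B$ is at least $n\rho-(|\W|+2)b$. Therefore
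\begin{equation}\label{eq:E1}
E_1^{(n)}(\alpha,\tau)\le\beta+\frac{\log(4n)}n
\quad\text{if}\quad D(Q)\le\alpha-\frac{\log(4n)}n\ \text{ and }\ \rho>\tau+\frac{(|\W|+2)b}n.
\end{equation}
All lower bounds in the theorem follow from \eqref{eq:Yu}. It remains to prove the upper bounds.

\subsection{Statement 1}
Take $Q,(\nu_w)$ feasible in \eqref{eq:phi}. By \eqref{eq:K}, we can choose the pairs so that $\rho>\tau$. Multiply the weights $q_w$ by $s<1$, and add a letter of weight $1-s$ with $\mu=P_X$, $\nu=P_Y$, and $f=g=0$. For $s$ close to $1$ we still have $\rho>\tau$, while now $D(Q)<\alpha$ and $\beta$ has not increased. Hence \eqref{eq:E1} applies for large $n$, and $\limsup_nE_1^{(n)}(\alpha,\tau)\le\breve\phi(\alpha,\tau)$.

\subsection{Statement 2}
Let $c\le M$ and take $b=M$. For fixed measures, optimizing the weights in \eqref{eq:phi} is a linear program with two constraints besides normalization. So $|\W|\le3$ suffices. For large $n$, \eqref{eq:E1} gives
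\[
E_1^{(n)}(\alpha,\tau)\le\breve\phi\Bigl(\alpha-\frac{\log(4n)}n,\tau+\frac{5M}n\Bigr)+\frac{\log(4n)}n.
\]
The claim follows because a convex function is locally Lipschitz in the interior of its domain.

\subsection{Statement 3}
Take $Q,(\nu_w)$ feasible for $\breve\phi(0,\tau)$, so that all $\mu_w=P_X$, and choose pairs with $\rho>\tau$. By Hoeffding's inequality, the complement of $H_{f,n(\rho-\tau)/2}$ is exponentially small. For large $n$, this set thus has measure at least $e^{-n\alpha_n}$, and its $n\tau$-enlargement misses $B$. Hence $\limsup_nE_1^{(n)}(\alpha_n,\tau)\le\beta$.

\section{Proof of Theorem \ref{thm:free}}\label{sec:free}

We prove a version for several radii at once, which is needed for Theorem \ref{thm:general}. Theorem \ref{thm:free} follows from the case $R=1$, since $4\log L\le L$ for $L\ge9$.

\begin{prop}\label{prop:multi}
Let $R\ge1$ and $L\ge9$ be integers with $4R\log L\le L$, and let $\tau_1,\dots,\tau_R>0$. For every Borel set $A\subseteq\X^n$ of positive measure there is $Q$ with
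\[
nD(Q)\le-\log\PX(A)+4R\log L
\]
such that, for every $r\in[R]$ with $n\theta_Q(\tau_r)\le L$,
\[
\PY\bigl(A^{[(1+1/L)n\tau_r]}\bigr)\ge L^{-4R}e^{-n\theta_Q(\tau_r)}.
\]
\end{prop}

As in \cite{Marton,AYZ}, we transport a random point of $A$ one coordinate at a time. We also change measure by conditioning on an event, a device familiar from strong converse proofs \cite{TW}. The new step is to run the transport for many Lagrange multipliers simultaneously, and to switch between two of them at a stopping time.

\subsection{Finite Alphabets}
Assume that $\X,\Y$ are finite and that $P_X,P_Y$ have full support. Put $N:=(L^4/4)^R$. We prove the proposition with the slightly stronger conclusions
\begin{equation}\label{eq:finite}
nD(Q)\le-\log\PX(A)+\log N,\qquad \PY\bigl(A^{[(1+1/L)n\tau_r]}\bigr)\ge\frac{1}{eN}e^{-n\theta_Q(\tau_r)}.
\end{equation}
The following lemma is a discrete form of the optimality condition for one step of the Jordan--Kinderlehrer--Otto scheme \cite{JKO}.

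\begin{lem}\label{lem:step}
Let $\pi$ be a probability measure on $\X$ and let $\lambda\ge0$. There are a kernel $\kappa$ from $\X$ to $\Y$ and real functions $f,g$ such that $\sum_x\pi(x)\kappa(y|x)=e^{g(y)}P_Y(y)$ for all $y$, and
\[
f(x)\le g(y)+\lambda c(x,y)\quad\text{for all }(x,y),\qquad\text{with equality if }\pi(x)\kappa(y|x)>0.
\]
\end{lem}
\begin{proof}
Choose $\kappa$ to minimize $D(\nu\|P_Y)+\lambda\sum_{x,y}\pi(x)\kappa(y|x)c(x,y)$, where $\nu$ is the output law. Moving mass $\epsilon$ to an unused output letter would change the objective by $\epsilon\log\epsilon+O(\epsilon)$, which is negative for small $\epsilon$. So $\nu$ has full support. Put $g:=\log(\nu/P_Y)$ and $f(x):=\min_y\{g(y)+\lambda c(x,y)\}$. Moving mass $\epsilon$ from a pair $(x,y)$ of positive mass to $(x,y')$ changes the objective by
\[
\epsilon\bigl[g(y')+\lambda c(x,y')-g(y)-\lambda c(x,y)\bigr]+O(\epsilon^2).
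\]
By minimality, $y$ attains the minimum defining $f(x)$.
\end{proof}

\textbf{Step 1: A Family of Couplings}

Let $J:=2L^2$ and $\Lambda:=\{j/(n\tau_r):0\le j\le J,\ r\in[R]\}$. For each prefix $x^{i-1}$, let $\pi_i$ be the conditional law of the $i$th coordinate under $\PX(\cdot|A)$. If the prefix has conditional probability zero, put $\pi_i:=P_X$. For $\lambda\in\Lambda$, Lemma \ref{lem:step} applied to $(\pi_i,\lambda)$ gives $(\kappa_i^\lambda,f_i^\lambda,g_i^\lambda)$, which depend on $x^{i-1}$.

Define a law $\sP$ as follows. Draw $X^n\sim\PX$. Given $X^n$, draw $Y_i^\lambda\sim\kappa_i^\lambda(\cdot|X_i)$ independently for all $i\in[n]$ and $\lambda\in\Lambda$. Put $Z_i:=(X_i,(Y_i^\lambda)_{\lambda\in\Lambda})$ and $\sP_A:=\sP(\cdot|X^n\in A)$. The kernels used before time $i$ depend only on $X^{i-1}$. Hence, given $Z^{i-1}$, the variable $X_i$ has law $P_X$ under $\sP$ and law $\pi_i$ under $\sP_A$.

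A \emph{policy} is a sequence $\lambda_1,\dots,\lambda_n\in\Lambda$ in which each $\lambda_i$ is a function of $Z^{i-1}$. Given a policy, write $Y_i,f_i,g_i$ for $Y_i^{\lambda_i},f_i^{\lambda_i},g_i^{\lambda_i}$. By Lemma \ref{lem:step},
\begin{equation}\label{eq:slack}
g_i(Y_i)=f_i(X_i)-\lambda_ic(X_i,Y_i)\qquad\sP_A\text{-almost surely},
\end{equation}
and $\sP_A(Y_i=y\,|\,Z^{i-1})=e^{g_i(y)}P_Y(y)$. Conditioning successively on $Z^{n-1},Z^{n-2},\dots$ therefore gives, first for singletons and then for all $B\subseteq\Y^n$,
\begin{equation}\label{eq:change}
\PY(B)=\E_{\sP_A}\Bigl[\mathbf 1\{Y^n\in B\}\exp\Bigl(-\sum_ig_i(Y_i)\Bigr)\Bigr].
\end{equation}

\textbf{Step 2: Single-Letterization}

Let $F$ be an event with $\sP_A(F)\ge1/N$, to be chosen in Step 3. Put $\sQ:=\sP_A(\cdot|F)$. Let $I$ be independent and uniform on $[n]$, and let $Q$ be the law under $\sQ$ of $X:=X_I$ and $W:=(I,Z^{I-1})$. The chain rule gives
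\[
nD(Q)\le D(\sQ\|\sP)\le-\log\PX(A)+\log N.
\]
This is the first inequality in \eqref{eq:finite}. Note that $Q$ does not depend on a policy.

Suppose that a policy takes values in $[\lambda',\lambda'']$, where $\lambda'\ge0$, and that $\sQ$-almost surely $Y^n\in B$ and $c_n(X^n,Y^n)\ge s$. We claim that for every $\tau\ge0$,
\begin{equation}\label{eq:key}
-\log\PY(B)\le\log N+n\theta_Q(\tau)+\lambda''n\tau-\lambda's.
\end{equation}
Restrict the expectation in \eqref{eq:change} to $F$, and apply Jensen's inequality and \eqref{eq:slack}. This gives
\[
-\log\PY(B)\le\log N+\E_{\sQ}\sum_ig_i(Y_i)\le\log N+\E_{\sQ}\sum_if_i(X_i)-\lambda's.
\]
A letter $w=(i,z^{i-1})$ determines $f_i,g_i,\lambda_i$, and $P_Y(e^{g_i})=1$. For any $\nu_w$, the inequality in Lemma \ref{lem:step} and \eqref{eq:DV} give
\[
\mu_w(f_i)\le\nu_w(g_i)+\lambda_i\C(\mu_w,\nu_w)\le D(\nu_w\|P_Y)+\lambda''\C(\mu_w,\nu_w).
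\]
Average over $w$ and minimize over the families $(\nu_w)$ feasible for $\theta_Q(\tau)$. We get $\E_{\sQ}\sum_if_i(X_i)\le n\theta_Q(\tau)+\lambda''n\tau$, which proves \eqref{eq:key}.

\textbf{Step 3: Choosing the Event}

Fix $r$, and write
\[
t:=n\tau_r,\qquad T:=(1+1/L)t,\qquad c_i^j:=c(X_i,Y_i^{j/t}),\qquad S_j:=\sum_{i=1}^nc_i^j\quad(0\le j\le J).
\]
We give each outcome a label. The label is $0$ if $S_0\le T$, and it is $\infty$ if $S_j>T$ for all $j$. Otherwise it is $(j,\ell)$, where $j\ge1$ is the least index with $S_j\le T$, and $\ell\in\{0,\dots,L\}$ is least with $S_j+\ell t/L\ge t$. In the last case,
\begin{equation}\label{eq:window}
t\le S_j+\ell t/L\le T<S_{j-1}.
\end{equation}
Since $L\ge9$, the number of labels is $2+2L^2(L+1)\le L^4/4$. Hence there is an event $F$ with $\sP_A(F)\ge1/N$ on which the labels for all $R$ values of $r$ are constant. We use this event in Step 2.

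\textbf{Step 4: Choosing the Policy}

Fix $r$ with $n\theta_Q(\tau_r)\le L$. We apply \eqref{eq:key} with $\tau=\tau_r$, according to the label on $F$.

If the label were $\infty$, take the constant policy $J/t$, with $s=T$ and $B=\Y^n$. Then $0\le\log N+n\theta_Q(\tau_r)-2L$. This is impossible, since $\log N<L$.

If the label is $0$, take the constant policy $0$, with $s=0$ and $B=A^{[T]}$. This gives \eqref{eq:finite}.

If the label is $(j,\ell)$, define on the whole probability space
\[
\Delta_m:=\sum_{i=1}^m(c_i^{j-1}-c_i^j),\qquad\sigma:=n\wedge\inf\{0\le m\le n:\Delta_m\ge\ell t/L\}.
\]
Set $\lambda_i:=(j-1)/t$ for $i\le\sigma$, and $\lambda_i:=j/t$ for $i>\sigma$. Here $j$ and $\ell$ are fixed numbers, so the event $\{i\le\sigma\}$ is determined by $Z^{i-1}$. Thus this is a policy.

On $F$, \eqref{eq:window} gives $\Delta_n>\ell t/L$, and so $\Delta_\sigma\ge\ell t/L$. Consequently,
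\[
c_n(X^n,Y^n)=S_j+\Delta_\sigma\ge t.
\]
If $\sigma=0$, this cost equals $S_j\le T$. If $\sigma\ge1$, then
\[
\sum_{i\ne\sigma}c(X_i,Y_i)\le S_j+\Delta_{\sigma-1}\le S_j+\ell t/L\le T.
\]
In both cases $Y^n\in A^{[T]}$. Apply \eqref{eq:key} with $B=A^{[T]}$, $s=t$, $\lambda'=(j-1)/t$, and $\lambda''=j/t$. The last two terms sum to $1$, and \eqref{eq:finite} follows.

\subsection{Polish Spaces}
Since \eqref{eq:finite} does not involve the alphabet sizes, we can quantize with $n$ fixed. Choose a compact set $A_0\subseteq A$ with at least half the measure of $A$. Fix countable bases of $\X$ and $\Y$, and partition each space into the cells generated by its first $m$ basic open sets. Let $c^{(m)}(x,y)$ be the infimum of $c$ over the product of the cells containing $x$ and $y$. Then $c^{(m)}\le c^{(m+1)}\le c$. By lower semicontinuity,
\[
\liminf_mc^{(m)}(x_m,y)\ge c(x,y)\qquad\text{whenever }x_m\to x,
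\]
and the same holds along subsequences.

For each $T$, the trimmed $T$-enlargements of $A_0$ for $c^{(m)}$ decrease to $A_0^{[T]}$. Indeed, if $y^n$ belongs to all of them, pass to a subsequence along which the witnesses in $A_0$ converge and the omitted coordinate is constant. We may therefore fix $m$ so that, at each of the $R$ radii, the two enlargements differ in measure by at most $(4/e-1)L^{-4R}e^{-L}$.

Apply \eqref{eq:finite} to the alphabets of cells of positive measure, the cost $c^{(m)}$, and the set of words whose product cell meets $A_0$. Call the resulting law $\bar Q$. Lift it to a law $Q$ by distributing the mass of each cell proportionally to $P_X$. Then
\[
nD(Q)=nD(\bar Q)\le-\log\PX(A)+\log(2N)\le-\log\PX(A)+4R\log L.
\]
Quantizing a family of couplings increases neither its cost nor its output entropy, so $\theta_{\bar Q}\le\theta_Q$. If $n\theta_Q(\tau_r)\le L$, the enlargement for $c^{(m)}$ thus has measure at least $(4/e)L^{-4R}e^{-n\theta_Q(\tau_r)}$. Subtracting the approximation error proves Proposition \ref{prop:multi}.

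\section{Proof of Theorem \ref{thm:iso}}

\begin{lem}[Regularity of $\psi$]\label{lem:reg}
For $s\ge1$ and $\alpha,\tau\ge0$,
\begin{equation}\label{eq:scale}
\psi(s\alpha,s\tau)\le s\psi(\alpha,\tau).
\end{equation}
The set $\Dom$ is open. At each $(\alpha,\tau)\in\Dom$, we have $\psi(\alpha',\tau')=\psi(\alpha,\tau)+O(|\alpha'-\alpha|+|\tau'-\tau|)$ as $(\alpha',\tau')\to(\alpha,\tau)$.
\end{lem}
\begin{proof}
Given $Q$, divide its weights by $s$ and give the remaining weight to a new letter with $\mu=P_X$. The new law $Q'$ has $D(Q')=D(Q)/s$ and $\theta_{Q'}(\tau)\ge\theta_Q(s\tau)/s$. This proves \eqref{eq:scale}.

Each $\theta_Q$ is convex and nonincreasing, hence so is $\psi(\alpha,\cdot)$. In particular, $\psi(\alpha,\cdot)$ is finite and locally Lipschitz on $(\tau_*(\alpha),\infty)$. Now put $s:=\alpha'/\alpha$, which may be smaller or larger than $1$. By \eqref{eq:scale} and monotonicity in $\alpha$, the value $\psi(\alpha',\tau')$ lies between $\psi(\alpha,\tau')$ and $s\psi(\alpha,\tau'/s)$. The remaining claims follow.
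\end{proof}

\begin{lem}[Separation]\label{lem:sep}
Let $0\le\beta<\theta_Q(\tau)$. There are $\eta,b>0$ and continuous functions $f_w:\X\to[0,b]$ such that, for all $n\ge1$ and $s,t\ge0$, the sets in \eqref{eq:H} satisfy
\[
\PY\bigl(H_{f,s}^{[t]}\bigr)\le e^{-n\beta}\qquad\text{whenever }t+s+b\le n(\tau+\eta).
\]
If $c\le M$ with $M>0$, we can take $b=M$.
\end{lem}
\begin{proof}
The set $\mathcal K:=\{(\nu_w):\sum_wq_wD(\nu_w\|P_Y)\le\beta\}$ is convex and compact. On it, the lower semicontinuous function $\sum_wq_w\C(\mu_w,\nu_w)$ exceeds $\tau$, and so does its minimum. The minimax theorem \cite{Sion} allows this minimum to be exchanged with the supremum in \eqref{eq:K}, because the objective is affine and continuous in each argument. We obtain $\eta>0$ and admissible pairs $(f_w,g_w)$, with values in some $[0,b]$, such that
\begin{equation}\label{eq:sep}
\sum_wq_w\bigl(\mu_w(f_w)-\nu_w(g_w)\bigr)>\tau+\eta\qquad\text{for all }(\nu_w)\in\mathcal K.
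\end{equation}
If $c\le M$, we use only pairs with values in $[0,M]$.

Put $u:=\sum_wq_w\mu_w(f_w)-\tau-\eta$. The omitted coordinate contributes at most $b$ to $S_f-S_g$, so $H_{f,s}^{[t]}\subseteq G:=\{S_g\ge nu\}$. Suppose that $\PY(G)>e^{-n\beta}$. The marginals $\rho_i$ of $\PY(\cdot|G)$ then satisfy $\sum_iD(\rho_i\|P_Y)\le n\beta$. By convexity, the measures
\[
\nu_w:=\frac1{nq_w}\Bigl(\sum_{i\in I_w}\rho_i+(nq_w-|I_w|)P_Y\Bigr)
\]
form a point of $\mathcal K$. Since $g_w\ge0$, they satisfy $\sum_wq_w\nu_w(g_w)\ge u$. This contradicts \eqref{eq:sep}.
\end{proof}

\subsection{Statement 1}
The first inequality follows from $A^t\subseteq A^{[t]}$. For the second, let $D(Q)\le\alpha$ and $0\le\beta<\theta_Q(\tau)$, and apply Lemma \ref{lem:sep}. Take $\rho<1$ with $\rho(\tau+\eta)>\tau$. Form $H:=H_{f,(|\W|+1)b}$ in dimension $n':=\lfloor\rho n\rfloor$, and put $A:=H\times\X^{n-n'}$.

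For large $n$, \eqref{eq:Hmass} gives $\PX(A)\ge e^{-n\alpha}$. Also $A^{[n\tau]}\subseteq H^{[n\tau]}\times\Y^{n-n'}$, and this set has measure at most $e^{-n'\beta}$. Thus $\liminf_n\tilde E_0^{(n)}(\alpha,\tau)\ge\rho\beta$. Let $\rho\uparrow1$ and take the supremum over $\beta$ and $Q$.

\subsection{Statements 2 and 3}
Apply Theorem \ref{thm:free} with $L=n^2$ and with $\tau/(1+n^{-2})$ in place of $\tau$. By Lemma \ref{lem:reg}, its hypothesis holds for large $n$, and
\[
\tilde E_0^{(n)}(\alpha,\tau)\le\psi\Bigl(\alpha+\frac{8\log n}n,\frac{\tau}{1+n^{-2}}\Bigr)+\frac{8\log n}n=\psi(\alpha,\tau)+O\Bigl(\frac{\log n}n\Bigr).
\]
Together with Statement 1, this proves Statement 2.

If $c\le M$, the same argument with $(\tau-M/n)/(1+n^{-2})$ gives the upper bound in Statement 3. For the lower bound, recall that $|\W|\le2$ suffices in \eqref{eq:psi}. Then \eqref{eq:Hmass} and Lemma \ref{lem:sep}, with $b=M$, $s=3M$, and $t=n\tau$, give
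\[
E_0^{(n)}(\alpha,\tau)\ge\psi\Bigl(\alpha-\frac{\log(4n)}n,\tau+\frac{4M}n\Bigr)
\]
for large $n$. Lemma \ref{lem:reg} completes the proof.

\section{Proof of Theorem \ref{thm:counter}}

For $j\ge1$ let $b_j:=(j+1)!$ and $z_j:=b_j^{1/p}$. Let $P$ give mass $e^{-b_j}$ to $z_j$ and its remaining mass to $0$. Then $P(e^{|x|^p/2})<\infty$. Fix $0<\tau<\alpha$.

We first show that $\psi(\alpha,\tau)<\alpha$. Put $C_0:=2\log P(e^{|x|^p/2})+P(|x|^p)$ and $s:=\tau/(2\alpha+C_0)\in(0,1)$. Given $Q$ with $D(Q)\le\alpha$, let $\nu_w:=(1-s)\mu_w+sP$. Since $|x-y|^p\le x^p+y^p$ for $x,y\ge0$, \eqref{eq:DV} gives
\[
\C(\mu_w,\nu_w)\le s\bigl(\mu_w(|x|^p)+P(|x|^p)\bigr)\le s\bigl(2D(\mu_w\|P)+C_0\bigr).
\]
So $(\nu_w)$ is feasible for $\theta_Q(\tau)$. By convexity of relative entropy, $\psi(\alpha,\tau)\le(1-s)\alpha$.

Next take $n=\lceil b_j/\alpha\rceil$ and $A=\{x^n:x_1=z_j\}$, which has measure $e^{-b_j}\ge e^{-n\alpha}$. The cost from $z_j$ to any other atom is at least $(1-o(1))b_j$, and this exceeds $n\tau$ for large $j$. Hence $P^{\otimes n}(A^{n\tau})=e^{-b_j}$, and $E_0^{(n)}(\alpha,\tau)\ge b_j/n\to\alpha$. Every set is contained in its enlargement, so $E_0^{(n)}\le\alpha$ for all $n$. The upper limit is therefore $\alpha$.

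Finally take $n=\lceil\sqrt{b_jb_{j+1}}\rceil$, so that $b_j=o(n)$ and $n=o(b_{j+1})$. The complement of $G:=[0,z_j]^n$ has measure at most $2ne^{-b_{j+1}}$, which is superexponentially small in $n$. For every $A$ we have $(A\cap G)^{[t]}\cap G\subseteq A^{t+b_j}$. Thus, for fixed $\epsilon\in(0,\tau)$ and large $j$,
\[
\Gamma^{(n)}(e^{-n\alpha},n\tau)\ge e^{-n\tilde E_0^{(n)}(\alpha+\epsilon,\tau-\epsilon)}-2ne^{-b_{j+1}}.
\]
By Theorem \ref{thm:iso} and the continuity of $\psi$, the lower limit is $\psi(\alpha,\tau)$.

\section{Proof of Theorem \ref{thm:general}}

In this section, $P_X$ and $P_Y$ also denote their tensor powers when the dimension is clear.

\subsection{Lower Bound}
Fix $k$, and put $\delta:=\epsilon/(k+4)$ and $R:=\lceil\tau/\delta\rceil$. We claim that, for all large $n$ and every $Q$ with $D(Q)\le\alpha$, there is a closed set $H\subseteq\X^{n-k}$ with
\begin{equation}\label{eq:typ}
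P_X(H)\ge e^{-n(D(Q)+2\delta)},\qquad
P_Y(H^{nr\delta})\le e^{-n((\theta_Q(r\delta)\wedge K)-2\delta)}\quad(0\le r\le R).
\end{equation}

First fix $Q$. For each $r$ such that $\beta_r:=(\theta_Q(r\delta)\wedge K)-\delta/2\ge0$, Lemma \ref{lem:sep} at $(r\delta,\beta_r)$ gives $f^{(r)}$ and $\eta_r$. Let $H$ be the intersection of the sets $H_{f^{(r)},n\eta_r/2}$, formed in dimension $n-k$. Consider the product measure with factors $\mu_w$ on $I_w$ and $P_X$ elsewhere. By the law of large numbers, it gives $H$ probability tending to $1$. So \eqref{eq:DP} and Lemma \ref{lem:sep} yield \eqref{eq:typ} for large $n$, with $\delta$ in place of $2\delta$.

To make this uniform in $Q$, note that the vectors $(D(Q),(\theta_Q(r\delta)\wedge K)_{0\le r\le R})$ form a bounded subset of $\mathbb R^{R+2}$. Applying the preceding paragraph to a finite $\delta$-net of this subset proves the claim.

Now let $Q,B_1,\dots,B_k$ be feasible for $\psi_{n,k}(\alpha-\epsilon,\tau+\epsilon)$, and let $v$ be the value of the inner infimum in \eqref{eq:psink}. The closed set $A:=H\times B_1\times\dots\times B_k$ has measure at least $e^{-n\alpha}$. Round the cost on each factor up to a multiple of $n\delta$. This covers $A^{n\tau}$ by at most $(R+1)^{k+1}$ sets of the form
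\[
H^{nr_0\delta}\times B_1^{nr_1\delta}\times\dots\times B_k^{nr_k\delta},\qquad 0\le r_i\le R,\quad\sum_ir_i\delta\le\tau+\epsilon.
\]
Each has measure at most $e^{-n((v\wedge K)-2\delta)}$. The first inequality in \eqref{eq:general} follows.

\subsection{Upper Bound}
We need a crude one-dimensional estimate to pay for the omitted coordinate.

\begin{lem}\label{lem:linear}
Suppose that $\psi(\alpha',\tau')<\infty$ for some $\alpha',\tau'>0$. Then there is $C>0$ such that, for all $b\ge1$ and all closed $B\subseteq\X$ with $P_X(B)\ge e^{-b}$, we have $P_Y(B^{Cb})\ge e^{-Cb}$.
\end{lem}
\begin{proof}
Fix a finite $\beta>\psi(\alpha',\tau')$, and put $s:=1+b/\alpha'$. The measure $\mu:=P_X(\cdot|B)$ has $D(\mu\|P_X)\le s\alpha'$. By \eqref{eq:scale}, there is $\nu$ with $\C(\mu,\nu)\le s\tau'$ and $D(\nu\|P_Y)\le s\beta$. Markov's inequality gives $\nu(B^{2s\tau'})\ge1/2$. By \eqref{eq:DP}, $-\log P_Y(B^{2s\tau'})\le2s\beta+2\log2$.
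\end{proof}

Since $\psi_{n,k}\ge\psi$, we may assume that $\psi(\alpha+\epsilon,\tau-\epsilon)<\infty$. With $C$ from Lemma \ref{lem:linear}, put
\[
\gamma:=\frac{\epsilon}{4C},\qquad k_0:=\Bigl\lceil\frac{2\alpha}\gamma\Bigr\rceil,\qquad\delta:=\frac{\epsilon}{4(k_0+1)},\qquad R:=\Bigl\lceil\frac\tau\delta\Bigr\rceil.
\]
It suffices to prove the following for large $n$: if $\psi_{n,k_0}(\alpha+\epsilon,\tau-\epsilon)<\beta\le K$ and $P_X(A)\ge e^{-n\alpha}$, then $P_Y(A^{n\tau})\ge e^{-n(\beta+\epsilon)}$. All estimates below are uniform in $A$ and $\beta$.

Let $G\subseteq\X^l$ be compact, and fix one coordinate. For $u\in\X^{l-1}$, let $G_u\subseteq\X$ be the fiber of $G$ in that coordinate over $u$. By compactness and lower semicontinuity, $\{(u,y):y\in G_u^t\}$ is closed. So $P_X(G_u)$ and $P_Y(G_u^t)$ are Borel functions of $u$. For every nonempty Borel set $U\subseteq\X^{l-1}$,
\begin{equation}\label{eq:fubini}
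P_Y(G^{s+t})\ge P_Y(U^s)\inf_{u\in U}P_Y(G_u^t).
\end{equation}
Indeed, the section of $G^{s+t}$ over any point of $U^s$ contains $G_u^t$ for some $u\in U$.

\textbf{Step 1: Removing Coordinates With Thin Fibers}

Start with a compact set $A_0\subseteq A$ of measure at least $e^{-n\alpha}/2$. Suppose we have a compact set $A_m\subseteq\X^{n-m}$ of measure $a_m\ge e^{-n\alpha}/2$. Call a fiber \emph{thin} if its $P_X$-measure is less than $e^{-n\gamma}$. Stop if the set $A'$ of points of $A_m$ lying on no thin fiber has measure at least $a_m/2$.

Otherwise, the thin fibers in some coordinate carry mass at least $a_m/(2n)$. Discarding the fibers of measure less than $a_m/(4n)$ loses mass at most $a_m/(4n)$. Classify each remaining thin fiber $B$ by the integer parts of the numbers
\[
-\log P_X(B)\qquad\text{and}\qquad\bigl(-\log P_Y(B^{nr\delta})\bigr)\wedge(nK+1),\quad r\in[R].
\]
There are $O(n^{R+1})$ classes. Take the class carrying the most mass, and let $B_{m+1}$ be one of its fibers. Let $A_{m+1}$ be a compact set of base points of this class, containing at least half of their measure. For large $n$,
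\begin{equation}\label{eq:peelX}
a_{m+1}P_X(B_{m+1})\ge n^{-R-3}a_m.
\end{equation}
By \eqref{eq:fubini}, for all $s\ge0$ and all $r\in[R]$ with $P_Y(B_{m+1}^{nr\delta})\ge e^{-nK}$,
\begin{equation}\label{eq:peelY}
P_Y(A_m^{s+nr\delta})\ge e^{-1}P_Y(A_{m+1}^s)\,P_Y(B_{m+1}^{nr\delta}).
\end{equation}
Since $B_{m+1}$ is thin, \eqref{eq:peelX} gives $a_{m+1}\ge e^{n\gamma/2}a_m$ for large $n$. Probabilities are at most $1$, so the process stops at some $m\le k_0$.

\textbf{Step 2: Applying the Dimension-Free Bound}

Apply Proposition \ref{prop:multi} to $A'\subseteq\X^{n-m}$, with $L=n^2$ and $\tau_r=r\delta$. By \eqref{eq:peelX}, the resulting $Q$ satisfies
\[
D(Q)-\frac1n\sum_{i=1}^m\log P_X(B_i)\le\alpha+O\Bigl(\frac{\log n}n\Bigr)\le\alpha+\epsilon.
\]
Now use $\psi_{n,m}(\alpha+\epsilon,\tau-\epsilon)<\beta$, and round the radii up to positive multiples of $\delta$. We obtain $r_0,\dots,r_m\in[R]$ with
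\begin{equation}\label{eq:split}
\sum_{i=0}^mr_i\delta\le\tau-\frac{3\epsilon}4,\qquad
\theta_Q(r_0\delta)-\frac1n\sum_{i=1}^m\log P_Y(B_i^{nr_i\delta})\le\beta.
\end{equation}
Each term in the second inequality is nonnegative, hence at most $K$. With $s:=nr_0\delta+1$, Proposition \ref{prop:multi} therefore gives, for large $n$,
\[
P_Y\bigl((A')^{[s]}\bigr)\ge n^{-8R}e^{-n\theta_Q(r_0\delta)}.
\]

\textbf{Step 3: Restoring the Coordinates}

Let $U_i$ be the set of base points over which the fiber of $A_m$ in coordinate $i$ is not thin. The set $(A')^{[s]}$ is covered by the cylinders over the sets $U_i^s$. Hence $P_Y(U_i^s)\ge P_Y((A')^{[s]})/n$ for some $i$. Apply \eqref{eq:fubini} and Lemma \ref{lem:linear} with $b=n\gamma$. This gives
\[
P_Y(A_m^{s+n\epsilon/4})\ge n^{-8R-1}e^{-n\epsilon/4}e^{-n\theta_Q(r_0\delta)}.
\]
Finally, apply \eqref{eq:peelY} $m$ times. By \eqref{eq:split}, the total radius is at most $n\tau$, and for large $n$,
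\[
P_Y(A^{n\tau})\ge e^{-k_0}n^{-8R-1}e^{-n(\beta+\epsilon/4)}\ge e^{-n(\beta+\epsilon)}.
\]
This proves Theorem \ref{thm:general}.

\section{Proof of Corollary \ref{cor:crit}}\label{sec:crit}

On $\Dom$ we always have $\psi_{n,k}\ge\psi$ and $\liminf_nE_0^{(n)}\ge\psi$. If $\psi_{n,k}\to\psi$ for every $k$, use the second inequality in \eqref{eq:general}. If $E_0^{(n)}\to\psi$, use the first inequality at $(\alpha+\epsilon,\tau-\epsilon)$. In both directions, take $K$ large and let $\epsilon\downarrow0$. The continuity of $\psi$ gives the equivalence.

\subsection{Cases (a) and (b)}
We use the following property.

\emph{Property (P).} For all $K,\delta>0$ and all large $n$, every closed $B\subseteq\X$ with $P_X(B)\ge e^{-nK}$ admits a probability measure $\mu$ with $D(\mu\|P_X)\le-\log P_X(B)+n\delta$ such that
\[
-\log P_Y\bigl(B^{\C(\mu,\nu)+n\delta}\bigr)\le D(\nu\|P_Y)+n\delta
\]
whenever $\C(\mu,\nu)\le nK$ and $D(\nu\|P_Y)\le nK$.

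We first show that (P) implies $\psi_{n,k}\to\psi$. Fix $(\alpha,\tau)\in\Dom$, a small $\delta>0$, and a finite $\beta>\psi(\alpha+k\delta,\tau-(k+1)\delta)$. Put $K:=2\max\{\alpha,\tau,\beta\}$. Let $Q,B_1,\dots,B_k$ be feasible in \eqref{eq:psink}, and let $\mu'_i$ be the measure that (P) assigns to $B_i$.

Form $Q'$ by giving weight $nq_w/(n+k)$ to each $\mu_w$ and weight $1/(n+k)$ to each $\mu'_i$. Then $D(Q')\le\alpha+k\delta$. So there are output laws $\nu_w,\nu'_i$ with average cost at most $\tau-(k+1)\delta$ and average entropy at most $\beta$. Set
\[
\tau_0:=\sum_wq_w\C(\mu_w,\nu_w),\qquad\tau_i:=\frac1n\C(\mu'_i,\nu'_i)+\delta.
\]
For large $n$, these numbers sum to at most $\tau$, and (P) applies to each $\nu'_i$. The expression in braces in \eqref{eq:psink} is then at most $(1+k/n)\beta+k\delta$. Let $n\to\infty$, decrease $\beta$, and let $\delta\downarrow0$. This gives $\limsup_n\psi_{n,k}(\alpha,\tau)\le\psi(\alpha,\tau)$.

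In case (a), $P_X\{u>n\delta/2\}<e^{-nK}$ for large $n$. So $B$ contains a point with $u\le n\delta/2$, and $B^{n\delta}\supseteq\{v\le n\delta/2\}$. The last set has measure tending to $1$. Hence (P) holds with $\mu=P_X$.

In case (b), we may assume that $\Dom\ne\emptyset$, so that Lemma \ref{lem:linear} applies. A log-concave probability measure has exponentially decaying tails \cite{Borell}. The lemma, with the set $\{\|x\|\ge n^2\}$ and $b=nK+1$, therefore forces $P_X\{\|x\|\ge n^2\}<e^{-nK-1}$ for large $n$. The ball of radius $n^2$ is covered by polynomially many sets of diameter at most $1$. So $B$ has a subset $B'$ of diameter at most $1$ with $P_X(B')\ge n^{-O(1)}P_X(B)$. Take $\mu:=P_X(\cdot|B')$, and fix $z\in B'$.

By log-concavity, $G(r):=-\log P_Y\{\|y-z\|\le r\}$ is convex and nonincreasing. Under $P_Y$, the variable $e^{-G(\|Y-z\|)}$ stochastically dominates a uniform variable on $[0,1]$. Hence $\E_{P_Y}e^{(1-1/n)G(\|Y-z\|)}\le n$. Given $\nu$ as in (P), put $r:=\C(\mu,\nu)^{1/p}+1$. Then $\E_\nu\|Y-z\|\le r$. Jensen's inequality and \eqref{eq:DV} give
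\[
-\log P_Y(B^{r^p})\le G(r)\le\E_\nu G(\|Y-z\|)\le\frac{D(\nu\|P_Y)+\log n}{1-1/n}=D(\nu\|P_Y)+O(\log n).
\]
Since $r^p=\C(\mu,\nu)+O(n^{1-1/p})$, property (P) follows.

\subsection{Case (c)}
Here $E_0^{(n)}(\alpha,\tau)\le\alpha$ and $\psi(\alpha,\tau)\le\alpha$. By Theorem \ref{thm:iso}, it suffices to prove that $\psi(\alpha,\tau)\ge\alpha$. Suppose instead that $\psi(\alpha,\tau)<\rho\alpha$ for some $\rho\in(0,1)$ and $\alpha,\tau>0$.

Let $b\ge\alpha$ and $D(\mu\|P)\le b$. By \eqref{eq:scale}, $\mu$ can be transported at cost at most $b\tau/\alpha$ to a measure of entropy at most $\rho b$. Repeat this with $\rho b,\rho^2b,\dots$ until the entropy is at most $\alpha$. The triangle inequality for $\C^{1/p}$ and a geometric sum give $\nu$ with
\[
D(\nu\|P)\le\alpha,\qquad\C(\mu,\nu)\le C'b,
\]
where $C'$ does not depend on $\mu$ or $b$. By \eqref{eq:DP}, there is $r_0$ such that every such $\nu$ gives mass at least $1/2$ to $\{d(x_0,\cdot)\le r_0\}$.

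For $r>r_0$, let $\mu$ be $P$ conditioned on $\{d(x_0,\cdot)\ge r\}$. This event has positive probability by the hypothesis of (c). We obtain
\[
\tfrac12(r-r_0)^p\le C'\max\bigl\{\alpha,-\log P\{d(x_0,\cdot)\ge r\}\bigr\}.
\]
Hence $P(e^{\lambda d^p(x_0,\cdot)})<\infty$ for small $\lambda>0$, contrary to the hypothesis. This completes the proof.

\end{document}
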